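\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem*{theorem-non}{Theorem}
\newtheorem{lmm}[subsection]{Lemma}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{context}[subsection]{Context}
\newtheorem{constr}[subsection]{Construction}
\newtheorem{ex}[subsection]{Example}
\newtheorem{rmk}[subsection]{Remark}
\newtheorem{notation}[subsection]{Notation}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Vc}{\mathcal{V}}
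\newcommand{\m}{\mathfrak{m}}
\newcommand{\Vu}{\mathrm{V}}
\newcommand{\Coh}{\mathbf{Coh}^b}
\newcommand{\QCoh}{\mathbf{QCoh}}
\newcommand{\Perf}{\mathbf{Perf}}
\newcommand{\Sing}{\mathbf{Sing}}
\newcommand{\Singc}{\mathbf{Sing}^{\mathrm{coh}}}
\newcommand{\MF}{\mathbf{MF}}
\newcommand{\MFc}{\mathbf{MF}^{\mathrm{coh}}}
\newcommand{\HH}{\mathbf{HH}}
\newcommand{\HC}{\mathbf{HC}}
\newcommand{\HP}{\mathbf{HP}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\uu}{(\!(u)\!)}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\title[Regular models of coherent matrix factorizations]{On regular models and periodic cyclic homology of coherent matrix factorizations}
\author{Claude}
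\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine exactly when the dg category of coherent matrix factorizations on a closed subscheme of a regular scheme is a dg category of absolute singularities. In that case we compute its Hochschild and periodic cyclic homologies on complex quasi-projective schemes. We then show that no formula in terms of vanishing cycles can hold in general: we construct an artinian ring with a potential whose coherent matrix factorizations have infinite dimensional periodic cyclic homology.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $s$ be a section of a line bundle $\Lc$ on a noetherian scheme $X$, and let $i:X_0\to X$ be its derived zero locus. The dg category of coherent relative singularities is the quotient
\[
\Singc(X,s)=\frac{\Coh(X_0)}{\langle i^*\Coh(X)\rangle}.
\]
Efimov and Positselski (\cite{ep15}) introduced it for regular sections, and identified it with the dg category $\MFc(X,s)$ of coherent matrix factorizations. If $X$ is regular, it is the dg category of absolute singularities $\Sing(X_0)=\Coh(X_0)/\Perf(X_0)$, and its invariants are governed by vanishing cycles (\cite{ef18}, \cite{brtv18}).

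For singular $X$, one may look for a \emph{regular model}: a regular scheme $\Vc$ with a regular section $W$ of a line bundle such that
\begin{equation}\label{model}
\Singc(X,s)\simeq \Sing(\Vu(W))\simeq\MF(\Vc,W).
\end{equation}
The main theorem of Pippi (\cite[Corollary 3.20]{pi20}) provides one when $X$ is the zero locus of a section $p$ of a vector bundle on a regular scheme, $\Lc$ and $s$ extend to that scheme, and $(p,s)$ is a regular section. It builds on work of Orlov (\cite{or06}) and Burke--Walker (\cite{bw15}). Hirano (\cite{hi17}) had obtained such an equivalence in characteristic zero, after Isik (\cite{is13}) and Shipman (\cite{sh12}). Pippi deduces a formula for the $\ell$-adic cohomology and, for affine complete intersections, formulas for the Hochschild and periodic cyclic homologies.

We ask how much of this remains true for an arbitrary pair $(X,s)$. For the equivalence itself, the answer is expressed by the set of \emph{relative critical points}
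\[
\Crit(X,s)=\{x\in X: s_x\in\m_x^2\Lc_x\}.
\]
Here $x$ is any point of $X$. For closed points of the zero fiber of a complex affine complete intersection, this agrees with \cite[Definition 4.17]{pi20}.

\begin{theorem-non}[\ref{main}]
Let $X$ be a closed subscheme of a regular, separated, excellent noetherian scheme, and let $s$ be any section of any line bundle on $X$. The following are equivalent:
\begin{enumerate}
\item $\Oc_{X,x}$ is a complete intersection for every $x\in\Crit(X,s)$;
\item $(X,s)$ has a regular model;
\item $\Singc(X,s)\simeq\Sing(\Uc)$ for some noetherian scheme $\Uc$;
\item the homotopy category of $\Singc(X,s)$ has a faithful exact functor to that of $\Sing(\Uc)$, for some noetherian scheme $\Uc$.
\end{enumerate}
\end{theorem-non}

Thus the global equations, the extension of $(\Lc,s)$ and the regularity of $s$ can all be dropped, and the condition that remains is necessary. One consequence is that the computation of Hochschild and periodic cyclic homologies extends beyond the affine case (Corollary \ref{nonaffine}), a problem raised in \cite[Remark 4.25]{pi20}.

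\begin{ex}
Let $X=\Spec\C[a^3,a^2b,ab^2,b^3]$. Its only singular point is the vertex, where it is not a complete intersection. For $s=b^3$ the relative critical locus is the line $b=0$ minus the vertex, so there is a regular model. For $s=b^6$ the vertex is critical, so there is none.
\end{ex}

One could still hope that \eqref{model} holds for every $X$ after passing to cohomological invariants. In particular, a formula expected by Efimov, recorded in \cite[Remark 4.26]{pi20}, predicts that $\HP_\bullet(\MFc(X,g))$ is dual to the compactly supported vanishing cohomology of $g$. As stated, this fails for a nodal curve (Example \ref{node}), but that example leaves room for a corrected formula. Our second theorem shows that there is none.

\begin{theorem-non}[\ref{infinite}]
There are a finite dimensional commutative local $\C$-algebra $(A,\m)$ with $\m^3=0$ and an element $g\in\m^2$ such that
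\[
\dim_{\C\uu}\HP_\bullet\bigl(\MFc(\Spec A,g)\bigr)=\infty.
\]
\end{theorem-non}

So this periodic cyclic homology is not the cohomology of a constructible complex on any complex variety, and it is not even a subquotient of $\HP_\bullet(\MF(\Vc,W))$ for a smooth variety $\Vc$.

Encoding finitely presented Lie superalgebras by rings with $\m^3=0$ is a classical technique, used by Anick (\cite{an82}) and Jacobsson (\cite{ja85}). We apply it to a Steinberg Lie superalgebra, whose finite presentation is obtained as in the work of Krsti\'c--McCool (\cite{km99}). We then use the chains of the Loday--Quillen--Tsygan theorem to produce classes that survive arbitrarily many applications of Connes' periodicity operator. An argument of Goodwillie (\cite{go85}) lifts them to coherent matrix factorizations.

\begin{rmk}
The scheme in the second theorem is not reduced, and we do not construct a reduced example. We also do not determine the $\ell$-adic cohomology of $\Singc(X,s)$ when condition (1) fails.
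\end{rmk}

\begin{center}\textit{Conventions and notations}\end{center}
\begin{itemize}
\item Dg categories are taken up to Morita equivalence, and $\langle-\rangle$ denotes the thick closure. Functors, fiber products and zero loci $\Vu(-)$ are derived. The schemes $X$ and $\Uc$ are classical.
\item A scheme is \emph{lci at $x$} if its local ring at $x$ is a complete intersection.
\item For a function $g$ on a $\C$-scheme $X$ of finite type, $\MFc(X,g)$ is the $\Z/2\Z$-graded dg category of coherent factorizations modulo totalizations of short exact sequences. If $(C,b,B)$ is its Hochschild mixed complex, then $\HP_\bullet$ is the homology of $(C\uu,b+uB)$, as in \cite{ef18} and \cite{pi20}.
\item References to \cite{pi20} follow the numbering of the arXiv version.
\end{itemize}

\section{Eisenbud operators and relative critical points}

\begin{context}\label{ctx}
In this section $X$ is a separated noetherian scheme and $s$ is a section of a line bundle $\Lc$. As $i$ is affine, $\langle i^*\Coh(X)\rangle$ contains $\Perf(X_0)$. The \emph{Eisenbud operator} $\varepsilon$ is defined by the natural fiber sequence
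\[
i^*i_*F\longrightarrow F\xrightarrow{\ \varepsilon\ }F\otimes\Lc^\vee[2],\qquad F\in\Coh(X_0)
\]
(see \cite[Definition 2.12]{pi20}). It becomes invertible in $\Singc(X,s)$. It vanishes on objects $i^*G$, for which the counit splits, and so it is nilpotent on each object of $\langle i^*\Coh(X)\rangle$. Hence a morphism of $\Coh(X_0)$ that vanishes in $\Singc(X,s)$ is killed by a power of $\varepsilon$.
\end{context}

The following lemma is classical for non zero divisors (compare \cite[Proposition 3.3.5]{av98}).

\begin{lmm}\label{local}
Let $(R,\m,k)$ be a noetherian local ring, let $s\in\m$, and let $R_0$ be the derived quotient of $R$ by $s$.
\begin{enumerate}
\item If $s\notin\m^2$, then $\varepsilon=0$ on $k$.
\item If $s\in\m^2$, then $\varepsilon$ is a non zero divisor in $\Ext^\bullet_{R_0}(k,k)$, and the ring homomorphism $\Ext^\bullet_{R_0}(k,k)\to\Ext^\bullet_R(k,k)$ is surjective.
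\end{enumerate}
\end{lmm}
\begin{proof}
The definition of $\varepsilon$ gives a long exact sequence
\[
\Ext^n_{R_0}(k,k)\to\Ext^n_R(k,k)\to\Ext^{n-1}_{R_0}(k,k)\xrightarrow{\varepsilon}\Ext^{n+1}_{R_0}(k,k).
\]
For $n=1$ the first arrow is dual to $\m/\m^2\to\m/(\m^2,s)$. If $s\notin\m^2$ it is not surjective, so $\varepsilon$ kills $\Ext^0_{R_0}(k,k)=k$.

For (2), write $k\otimes_{R_0}k=(k\otimes_Rk)\otimes_E k$, where $E=k\otimes_RR_0$. The simplicial commutative $k$-algebra $E$ is free on one generator of degree $1$. Up to sign, this generator maps to the class of $s$ in $\Tor_1^R(k,k)=\m/\m^2$. If $s\in\m^2$, the map $E\to k\otimes_Rk$ therefore factors through $k$, and $k\otimes_Rk\to k\otimes_{R_0}k$ has a retraction. Dually, the first arrow above is surjective for all $n$, so the last one is injective.
\end{proof}

\begin{prop}\label{excision}
If an open subscheme $X^\circ\subseteq X$ contains $\Crit(X,s)$, restriction gives an equivalence $\Singc(X,s)\simeq\Singc(X^\circ,s)$.
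\end{prop}
\begin{proof}
Let $Z=X-X^\circ$. The category $\Coh(X^\circ_0)$ is the quotient of $\Coh(X_0)$ by the objects supported on $Z$, and coherent complexes extend from $X^\circ$ to $X$. So we must show that objects supported on $Z$ vanish in $\Singc(X,s)$.

By d\'evissage and noetherian induction, it is enough to treat $\Oc_T$, where $T\subseteq Z\cap X_0$ is integral, assuming the result for objects supported on proper closed subsets of $T$. By Lemma \ref{local}(1), the operator $\varepsilon$ on $\Oc_T$ vanishes at the generic point of $T$, hence on a neighbourhood of it. By localization for coherent complexes supported on $T$, it factors through an object supported on a proper closed subset of $T$. In $\Singc(X,s)$ it is then both zero and invertible, so $\Oc_T\simeq0$.
\end{proof}

\section{Regular models for coherent relative singularities}

We first remove the regularity of $s$ from Pippi's equivalence. The fiber sequence \eqref{triangle} below plays the role of \cite[Theorem 2.10]{pi20}.

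\begin{prop}\label{knorrer}
Let $Y$ be a regular separated noetherian scheme, $p$ a regular section of a vector bundle $\Ec$ of positive rank, and $s$ any section of a line bundle $\Lc$ on $Y$. Put $X=\Vu(p)$. Then
\[
\Vc=\Spec_Y\Sym(\Ec\otimes\Lc^\vee),\qquad W=s+\langle p,-\rangle
\]
is a regular model of $(X,s)$.
\end{prop}
\begin{proof}
For a section $\sigma$ of a vector bundle $\Fc$ of rank $n\geq1$ on $Y$, let $H_\sigma\subseteq P_\sigma=\Proj_Y\Sym\Fc$ be the zero locus of the corresponding section of $\Oc(1)$. Let $\Upsilon_\sigma$ be pullback followed by pushforward along
\[
\Vu(\sigma)\longleftarrow P_\sigma\times_Y\Vu(\sigma)\longrightarrow H_\sigma.
\]
This functor is fully faithful, and there is a semiorthogonal decomposition
\[
\QCoh(H_\sigma)=\bigl\langle\Upsilon_\sigma\QCoh(\Vu(\sigma)),\QCoh(Y)(1),\dots,\QCoh(Y)(n-1)\bigr\rangle
\]
which restricts to perfect complexes. This goes back to \cite{or06} for regular sections. In general it is Jiang's projectivization formula (\cite{ji22}) for the cofiber of $\sigma$. The decomposition also restricts to $\Coh$, since all the embeddings and their right adjoints preserve $\Coh$. As $Y$ is regular, we get $\Upsilon_\sigma:\Sing(\Vu(\sigma))\simeq\Sing(H_\sigma)$.

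Write $H=H_{(p,s)}$. The inclusion $r:H_p\to H$ is the zero locus of the coordinate $T:\Lc\to\Oc(1)$, and its complement is $\Vu(W)$. The section $W$ is regular because $p$ does not vanish identically on any component of $Y$.

Over $X$, the equation of $H$ becomes $sT$. Pull back to $H\times_YX$ the exact sequence of bigraded modules
\[
0\to\Z[s,T]/(T)\xrightarrow{\ s\ }\Z[s,T]/(sT)\to\Z[s,T]/(s)\to0.
\]
Tensoring with $F\in\Coh(X)$ and pushing forward to $H$, we get a fiber sequence
\begin{equation}\label{triangle}
r_*\Upsilon_p(F\otimes\Lc^\vee)\longrightarrow F\otimes_{\Oc_Y}\Oc_H\longrightarrow\Upsilon_{(p,s)}(i^*F).
\end{equation}
The middle term is perfect because $Y$ is regular. Moreover $r_*$ preserves perfect complexes. Thus the equivalence $\Sing(X_0)\simeq\Sing(H)$ matches the thick subcategories generated by $i^*\Coh(X)$ and by $r_*\Coh(H_p)$. By d\'evissage, the second one is generated by all coherent complexes supported on $H_p$. The quotient by it is $\Sing(H-H_p)$.
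\end{proof}

Next we construct global equations. We deform the local equations of $X$ on one chart, and rescale the parameters until the deformation extends over the whole scheme.

\begin{lmm}\label{deform}
Let $X$ be a closed subscheme of a regular separated noetherian scheme $M$, lci at a point $x$. There are a vector bundle $M'\to M$, which is a sum of line bundles, and a closed subscheme $X'\subseteq M'$ with the following properties: the tautological section is regular on $X'$, its zero locus is $X$, and $X'$ is regular at $x$.
\end{lmm}
\begin{proof}
The scheme $M$ has an ample family of line bundles. Choose an exact sequence
\[
F_1\xrightarrow{\psi}F_0\xrightarrow{\varphi}\Oc_M\to\Oc_X\to0
\]
with $F_0,F_1$ vector bundles. At $x$, the ideal $I$ of $X$ is generated by a regular sequence $f:\Oc^c\to\Oc$. Choose, at $x$, maps $a:F_0\to\Oc^c$ and $b:\Oc^c\to F_0$ with $fa=\varphi$ and $\varphi b=f$. Then $ab\equiv1$ modulo $\m_x$. Replacing $a$ by $(ab)^{-1}a$, we may assume that $ab=1$. Since $fa\psi=0$, exactness of the Koszul complex gives $\lambda:F_1\to\bigwedge^2\Oc^c$ with $a\psi=\iota_f\lambda$, where $\iota_f$ is contraction with $f$.

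These data spread out to a neighbourhood $M_h=\{h\neq0\}$ of $x$, where $h$ is a section of a line bundle $\Hc$. Let $M'$ be the total space of $(\Hc^{-N})^{\oplus c}$, with tautological section $v$. Put $t=h^Nv:\Oc^c\to\Oc$ and
\[
\varphi'=\varphi-ta,\qquad\psi'=\psi-b\,\iota_t\lambda.
\]
For $N\gg0$ the two correction terms extend to $M'$ as expressions linear in $v$. We extend them by zero over the components of $M$ that miss $M_h$. Over $M_h$ we have
\[
\varphi'\psi'=(f-t)\,a\psi'=(f-t)\,\iota_{f-t}\lambda=0.
\]
As $M'$ is a disjoint union of integral schemes, $\varphi'\psi'=0$ everywhere.

Let $X'$ be defined by the image $I'$ of $\varphi'$. The surjection $F_0\to I'/vI'$ kills the image of $\psi$, so it factors through $I$. The composite $I\twoheadrightarrow I'/vI'\to\Oc_M$ is injective. Hence $I'/vI'\to\Oc_M$ is injective, that is, $\Tor_1^{\Oc_{M'}}(\Oc_{X'},\Oc_M)=0$. This is the first Koszul homology of $v$ on $X'$, so $v$ is regular on $X'$, with zero locus $X$. Over $M_h$, the scheme $X'$ is the graph $\{t=f\}$, which is isomorphic to $M_h$.
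\end{proof}

\begin{prop}\label{presentation}
Let $X$ be a closed subscheme of a regular, separated, excellent noetherian scheme $M$. The lci locus of $X$ is the zero locus of a regular section of a sum of line bundles on a regular scheme $Y$, quasi-affine and of finite type over $M$.
\end{prop}
\begin{proof}
We construct closed embeddings $X\subseteq X^{(n)}\subseteq M^{(n)}$, starting from $X^{(0)}=X$ and $M^{(0)}=M$. At each stage $X$ is cut out in $X^{(n)}$ by a regular section $p_n$, restricted from a section of a sum of line bundles on $M^{(n)}$. Let $O_n\subseteq X$ be the set of points at which $X^{(n)}$ is regular. It is open by excellence, and it is contained in the lci locus of $X$.

Suppose that $X$ is lci at a point $x\notin O_n$. Then $X^{(n)}$ is also lci at $x$, as $p_n$ is regular. Apply Lemma \ref{deform} to $x\in X^{(n)}\subseteq M^{(n)}$, and put $p_{n+1}=(v,p_n)$. A local ring is regular if its quotient by a regular sequence is, so $O_{n+1}\supseteq O_n\cup\{x\}$. Since $X$ is noetherian, the process stops. Take for $Y$ the regular locus of the last $X^{(n)}$.
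\end{proof}

The obstruction to regular models comes from polynomial identities. We call a ring \emph{PI} if it satisfies an identity
\begin{equation}\label{identity}
\sum_{\sigma\in\mathfrak S_d}c_\sigma\,x_{\sigma(1)}\cdots x_{\sigma(d)}=0,\qquad c_\sigma\in\Z,\quad c_{\mathrm{id}}=1.
\end{equation}
Multiplying identities in disjoint sets of variables shows that finite products and square zero extensions of PI rings are PI.

\begin{lmm}\label{pi}
Let $\Uc$ be a noetherian scheme and let $P\in\Sing(\Uc)$ satisfy $P\simeq P[2]$. Then the ring $\End(P)$, taken in the homotopy category, is PI.
\end{lmm}
\begin{proof}
Replacing $P$ by $P\oplus P[1]$, we may assume that $P$ comes from $\Coh(\Uc)$.

If $\Uc=\Spec R$, then up to a shift $P$ is a finite module, and $\End(P)$ is the filtered colimit of the stable endomorphism rings of its syzygies $\Omega^nP$ (\cite{kv87}). Periodicity implies that $\Omega^nP$ and $\Omega^{n+2}P$ are stably isomorphic for $n\gg0$. So $\End(P)$ is a filtered colimit of $R$-algebras, all spanned as modules by the same finite number $c$ of elements. They all satisfy the alternating identity of degree $c+1$.

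In general, $P$ is the filtered colimit in $\QCoh(\Uc)$ of the perfect complexes mapping to it. The formula for mapping complexes in a dg quotient shows that the endomorphism complex of $P$ in $\Sing(\Uc)$ is
\[
\Gamma\bigl(\Uc,\ \mathrm{cofib}\bigl(\mathcal{H}om(P,\Oc)\otimes P\to\mathcal{H}om(P,P)\bigr)\bigr).
\]
It therefore satisfies Zariski descent. For an open cover $\Uc=\Uc'\cup\Uc''$, the Mayer--Vietoris sequence shows that the kernel of $\End(P)\to\End(P|_{\Uc'})\times\End(P|_{\Uc''})$ has square zero. We conclude by induction on the size of an affine cover.
\end{proof}

\begin{lmm}\label{notpi}
If a noetherian local ring $(R,\m,k)$ is not a complete intersection, then $\Ext^{\mathrm{even}}_R(k,k)$ is not PI.
\end{lmm}
\begin{proof}
The algebra $\Ext^\bullet_R(k,k)$ is the enveloping algebra of the homotopy Lie algebra $\pi^\bullet$, and it has a Poincar\'e--Birkhoff--Witt basis (\cite[\S10.2]{av98}). By a theorem of Avramov and Halperin, there are $\alpha\in\pi^2$ and a homogeneous $\beta\in\pi^{\geq2}$ such that
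\[
\beta_n=(\ad\alpha)^n\beta\neq0\quad\text{for all }n.
\]
This is \cite[Theorem C]{ah87}, applied to a minimal Cohen presentation; see also \cite[\S6]{bi20}. Filter the subalgebra generated by $\alpha$ and $\pi^{\geq3}$ by the number of factors from $\pi^{\geq3}$. The associated graded ring is the Ore extension of the free strictly graded commutative algebra on $\pi^{\geq3}$ by $\alpha$, with derivation $\delta=\ad\alpha$.

Assume that \eqref{identity} holds. Given $m\in\mathbb N^d$, choose $N>m_1+\dots+m_d$ and put
\[
w_j=\beta_{(2j-1)N}\,\beta_{2jN},\qquad x_j=w_j\alpha^{m_j}.
\]
These elements have even degree. In the associated graded ring, the $\delta^aw_j$ with $a<N$ are non zero and have distinct degrees for fixed $j$. For different $j$ they involve disjoint sets of the $\beta_n$. So the linear map
\[
t_1^{a_1}\cdots t_d^{a_d}z^e\longmapsto\delta^{a_1}(w_1)\cdots\delta^{a_d}(w_d)\,\alpha^e
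\]
is injective on polynomials of degree less than $N$.

Moving all the $\alpha$ to the right, we see that $x_{\sigma(1)}\cdots x_{\sigma(d)}$ is the image of $\prod_jv_{\sigma,j}^{m_j}$. Here $v_{\sigma,j}=z+\sum t_l$, the sum being over the indices $l$ that follow $j$ in $(\sigma(1),\dots,\sigma(d))$. Hence $\sum_\sigma c_\sigma\prod_jv_{\sigma,j}^{m_j}=0$ in $k(t_1,\dots,t_d,z)$ for every $m$. The vectors $(v_{\sigma,j})_j$ are pairwise distinct, so this contradicts the linear independence of characters of the monoid $\mathbb N^d$.
\end{proof}

\begin{thm}\label{main}
Let $X$ be a closed subscheme of a regular, separated, excellent noetherian scheme $M$, and let $s$ be a section of a line bundle $\Lc$ on $X$. The following are equivalent:
\begin{enumerate}
\item $X$ is lci at every point of $\Crit(X,s)$;
\item $(X,s)$ has a regular model;
\item $\Singc(X,s)\simeq\Sing(\Uc)$ for some noetherian scheme $\Uc$;
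\item the homotopy category of $\Singc(X,s)$ has a faithful exact functor to that of $\Sing(\Uc)$, for some noetherian scheme $\Uc$.
\end{enumerate}
\end{thm}
\begin{proof}
Assume (1). Choose a vector bundle $\Fc$ on $M$ surjecting onto $\Lc$. It gives a closed embedding $X\subseteq\Proj_M\Sym\Fc$ with $\Oc(1)|_X=\Lc$, and $s$ lifts this embedding to the total space of $\Oc(1)$. So we may assume that $\Lc$ and $s$ extend to $M$. By Proposition \ref{presentation}, the lci locus $X^\circ$ is the zero locus of a regular section $p$ on a regular scheme $Y$ over $M$. Replacing $(Y,p)$ by $(Y\times\mathbb A^1_t,(p,t))$ makes the rank positive. Then (2) follows from Propositions \ref{excision} and \ref{knorrer}.

The implications $(2)\Rightarrow(3)\Rightarrow(4)$ are clear.

Assume (4), and suppose that $X$ is not lci at some $x\in\Crit(X,s)$. All points of the closure of $x$ are then non lci. Those of a dense open subset of the closure are critical, since near $x$ the section $s$ lies in the square of the ideal of the closure. Replacing $x$ by a closed point of this open subset, we may assume that $x$ is open in its closure $Z$. By the Artin--Tate theorem, $Z$ is finite and of dimension at most $1$. It is affine by \cite[Tag 09NN]{stacks}, so $\Lc|_Z$ is trivial. (If $X$ is of finite type over a field, $Z$ is a closed point.)

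Let $F=\Oc_Z$, with the reduced structure. The operator $\varepsilon$ gives $F\simeq F[2]$ in $\Singc(X,s)$. By (4) and Lemma \ref{pi}, the endomorphism ring of $F$ in $\Singc(X,s)$ satisfies an identity \eqref{identity}.

Put $R=\Oc_{X,x}$, with residue field $k$, and take classes $a_j\in\Ext^{2n_j}_{R_0}(k,k)$. Since $Z$ is affine, $\Ext^\bullet_{R_0}(k,k)$ is the localization of $\Ext^\bullet_{X_0}(F,F)$ at $x$. So, after multiplication by scalars in $k^\times$, the $a_j$ lift to $X_0$. Apply the identity to the endomorphisms $\varepsilon^{-n_j}a_j$ of $F$, and localize at $x$. As $\varepsilon$ and $k$ are central, $\sum c_\sigma a_{\sigma(1)}\cdots a_{\sigma(d)}$ vanishes in $\Singc(\Spec R,s)$. By Context \ref{ctx} and Lemma \ref{local}(2), it vanishes in $\Ext^\bullet_{R_0}(k,k)$. Thus $\Ext^{\mathrm{even}}_{R_0}(k,k)$ is PI, and so is its quotient $\Ext^{\mathrm{even}}_R(k,k)$. This contradicts Lemma \ref{notpi}.
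\end{proof}

\section{Applications}

For a finite dimensional $\C$-vector space $E$ with an automorphism $T$, let $\widehat{\mathrm{RH}}^{-1}(E,T)$ denote $E\uu$ with the regular singular connection of monodromy $T$, as in \cite{ef18}.

\begin{cor}\label{nonaffine}
Let $X$ be a quasi-projective $\C$-scheme and let $g\in\Oc(X)$ be locally a non zero divisor. Assume that $X$ is lci along $\Crit(X,g)$. Then there is a $\Z/2\Z$-graded equivalence $\MFc(X,g)\simeq\MF(\Vc,W)$, where $\Vc$ is smooth and quasi-projective and $W$ is a function with no non zero critical value. Consequently,
\begin{align*}
\HH_\bullet(\MFc(X,g))&\simeq\mathrm H^\bullet\bigl(\Vc,(\Omega^\bullet_\Vc,-dW)\bigr),\\
\bigl(\HP_\bullet(\MFc(X,g)),\nabla_u^{GM}\bigr)&\simeq\widehat{\mathrm{RH}}^{-1}\bigl(\mathrm H^{\bullet-1}_{an}(W^{-1}(0),\Phi_W\C_\Vc),T\cdot(-1)^\bullet\bigr),
\end{align*}
where $T$ is the monodromy of the vanishing cycles $\Phi_W\C_\Vc$.
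\end{cor}
\begin{proof}
Embed $X$ as a closed subscheme of an open subset $M\subseteq\mathbb P^n\times\mathbb A^1$, with last coordinate $g$. Proposition \ref{presentation} presents the lci locus as $\Vu(p)\subseteq Y$, with $Y$ smooth and quasi-projective. After removing from $Y$ finitely many fibers $g=c$ with $c\neq0$, the function $g$ is flat on $\Vu(p)$.

The restriction $\MFc(X,g)\to\MFc(\Vu(p),g)$ is a $\Z/2\Z$-graded dg functor. It is an equivalence by Proposition \ref{excision} and \cite{ep15}. For $(\Vc,W)$ as in Proposition \ref{knorrer}, pullback and pushforward through $\Vc\times_Y\Vu(p)$ define a $\Z/2\Z$-graded dg functor $\MFc(\Vu(p),g)\to\MF(\Vc,W)$, which is an equivalence by \cite[Theorem 1.2]{hi17}. Removing the non zero critical fibers of $W$ does not change the target. The formulas are then \cite[Theorems 1.1 and 1.3]{ef18}.
\end{proof}

\begin{ex}\label{node}
The vanishing cycles of $W$ cannot be replaced by those of $g$. Let $X=\{ab=0\}\subseteq\mathbb A^2_\C$ and $g=a+b$. The set $\Crit(X,g-c)$ is empty for every $c$, so $\MFc(X,g)\simeq0$ by Proposition \ref{excision}. On the other hand, $g^{-1}(0)$ is one point and the Milnor fiber is two points. Hence $\mathrm H^\bullet_c(g^{-1}(0),\Phi_g\C_X)$ has dimension $1$, and the formula recorded in \cite[Remark 4.26]{pi20} fails.
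\end{ex}

\section{Periodic cyclic homology beyond complete intersections}

\begin{notation}\label{words}
We work with superalgebras over $\C$, and brackets are supercommutators. We use the standard facts on cyclic homology from \cite{lo98}, with the sign rule. The periodicity operator is denoted by $S$.

For a unital superalgebra $T$, let $\bar C(T)$ be the reduced Connes complex. In degree $n$ it is spanned by cyclic words of $n+1$ letters from $T/\C$, the parity of the letters being reversed when signs are computed. Its differential $b$ multiplies neighbouring letters. Its homology differs from $\HC_\bullet(T)$ only by $\HC_\bullet(\C)$. So the two agree on \emph{odd} classes, meaning those for which the parities of the letters in $T$ add up to $1$. If $T$ is graded, they also agree in non zero weights. We need two standard constructions.
\begin{itemize}
\item The operator $\iota_a$ inserts the letter $a$ in each gap of a word and sums the results. These operators supercommute, $\iota_1=0$, and $[b,\iota_a]$ is, up to sign, the action of $\ad a$.
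\item Summing over all cyclic orders sends a product of $n+1$ letters to $\bar C_n(T)$. This defines a chain map $\mathrm{sym}$ on the Chevalley--Eilenberg complex of the Lie superalgebra $T/\C$.
\end{itemize}

Let $\Cl=\C[\tau]/(\tau^2-1)$, with $\tau$ odd. Let $D$ be the Weyl algebra on even generators $\xi,\eta$ with $[\xi,\eta]=1$, and let $F_\bullet D$ be its filtration by degree in $\xi,\eta$. The Hochschild homology of $\Cl$ is an odd line in degree $0$. That of $D$ is a line in degree $2$, and $\C\to D$ is an isomorphism on $\HC_n$ for $n\geq2$. Therefore all the maps
\begin{equation}\label{lines}
\HC_{2N+2}(\Cl)\longrightarrow\HC_{2N+2}(D\otimes\Cl)\xrightarrow{\ S^N\ }\HC_2(D\otimes\Cl)
\end{equation}
are isomorphisms of odd lines. The first line is spanned by the word $(\tau,\dots,\tau)$.
\end{notation}

\begin{constr}\label{ring}
Let $G$ be a finitely presented group that contains every finite group, for example Thompson's group $V$ (\cite{cfp96}). Present the algebra $\C G$ by finitely many generators and relations of degree at most $2$. Homogenize the relations with a variable $\tau$ that commutes with the generators. This gives a quadratic graded algebra $\Gc$ with $\Gc[\tau^{-1}]=\C G[\tau^{\pm1}]$. The Rees algebra $\Rc=\bigoplus_wF_wD\,\tau^w\subseteq D[\tau]$ is also quadratic, and so is the ordinary tensor product
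\[
\Bc=\Gc\otimes_{\C[\tau]}\Rc.
\]
We call the grading the \emph{weight}, and regard $\Bc$ and $D[\tau]$ as superalgebras by the parity of the weight. Both have the square zero odd derivation $\partial=[\tau,-]$. It is multiplication by $2\tau$ on odd elements and zero on even ones.

Put $\Pi=M_5(\C G\otimes D)\otimes\Cl$. Let $P$ be the finite dimensional odd vector space spanned by a symbol $x$ and by copies $x_{\mu\nu}(\Bc_1)$ of $\Bc_1$, for $1\leq\mu\neq\nu\leq5$. Define a homomorphism $\rho$ from the tensor algebra $\mathrm T(P)$ to $\Pi$ by
\[
\rho(x)=\tau,\qquad\rho(x_{\mu\nu}(a))=E_{\mu\nu}\,a,
\]
where $E_{\mu\nu}$ is an elementary matrix and $a$ is reduced modulo $\tau^2-1$. Let $Q\subseteq P\otimes P$ consist of the linear combinations of brackets $vw+wv$ that $\rho$ sends to a scalar. We define
\[
A=\C\oplus P^*\oplus Q^*,\qquad g=\rho|_Q\in Q^*.
\]
The product $P^*\otimes P^*\to Q^*$ is dual to the inclusion, and all other products in $\m=P^*\oplus Q^*$ vanish. Forgetting parity, $A$ is a commutative local algebra with $\m^2=Q^*$ and $\m^3=0$. Finally, $\rho$ factors through the superalgebra
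\[
\Lambda=\mathrm T(P)/(q-g(q):q\in Q).
\]
\end{constr}

Our aim is to show that $S^N\HC_{2N+2}(\Lambda)$ is infinite dimensional for every $N$. We first find large Steinberg systems in $\Lambda$. We will use repeatedly that $[[X,Y],Z]=[X,[Y,Z]]$ when $[X,Z]=0$.

\begin{lmm}\label{steinberg}
The $x_{\mu\nu}$ extend to linear maps $\Bc_{>0}\to\Lambda$ such that $\rho(x_{\mu\nu}(a))=E_{\mu\nu}a$ and
\[
[x_{\mu\nu}(a),x_{\kappa\lambda}(a')]=\delta_{\nu\kappa}\,x_{\mu\lambda}(aa')\ \ (\mu\neq\lambda),\qquad[x,x_{\mu\nu}(a)]=x_{\mu\nu}(\partial a).
\]
\end{lmm}
\begin{proof}
In weight $2$, the first formula defines $x_{\mu\lambda}$. It is well defined, and both formulas hold in total weight $2$, by the definition of $Q$. Let $n\geq3$, and assume that the maps are defined and the first formula holds in total weight less than $n$.

Consider the first formula in total weight $n$ with $\nu\neq\kappa$. By symmetry and linearity we may assume that $a=a_1a_2$, with both factors of positive weight. Choose $\pi\notin\{\mu,\nu,\kappa,\lambda\}$. Then $x_{\mu\nu}(a)=[x_{\mu\pi}(a_1),x_{\pi\nu}(a_2)]$, and by induction both entries have zero bracket with $x_{\kappa\lambda}(a')$. This proves the formula in this case.

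For distinct $\mu,\pi,\nu,\lambda$, the Jacobi identity gives, in total weight $n$,
\[
[x_{\mu\nu}(a_1a_2),x_{\nu\lambda}(a_3)]=[x_{\mu\pi}(a_1),x_{\pi\lambda}(a_2a_3)].
\]
Fix $\mu\neq\lambda$. Let $f_{\nu,j}:\Bc_1^{\otimes n}\to\Lambda$ cut a word after $j$ letters and apply $[x_{\mu\nu}(-),x_{\nu\lambda}(-)]$. The identity says that $f_{\nu,j}=f_{\pi,j'}$ whenever $\nu\neq\pi$ and $j\neq j'$. There are three choices of $\nu$ and at least two of $j$, so all these maps coincide. The common map kills a quadratic relation placed in any two consecutive positions, since we can cut elsewhere. It therefore descends to $\Bc_n$, and defines $x_{\mu\lambda}$ there.

The remaining formulas follow by induction, as $[x,-]$ and $\partial$ are derivations and $\rho$ is a homomorphism.
\end{proof}

\begin{lmm}\label{large}
Let $(e_{ij})_{0\leq i,j\leq n}$ be matrix units in $\C G$, not necessarily summing to $1$. For some $c\geq1$ there are parity preserving linear maps $X_{ij}:\tau^c\Rc\to\Lambda$, for $1\leq i\neq j\leq n$, such that $\rho(X_{ij}(a))=E_{11}e_{ij}a$ and
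\[
[X_{ij}(a),X_{kl}(a')]=\delta_{jk}X_{il}(aa')\ \ (i\neq l),\qquad[x,X_{ij}(a)]=X_{ij}(\partial a).
\]
\end{lmm}
\begin{proof}
For $d$ large and even, the $e_{ij}\tau^d$ lift to elements $\tilde e_{ij}\in\Gc_d$ with $\tilde e_{ij}\tilde e_{kl}=\delta_{jk}\tau^d\tilde e_{il}$. Put $\sigma=\tau^d$ and $I=\sigma\Rc$. The rule $(\sigma a)e_{ij}\mapsto a\tilde e_{ij}$ is a graded homomorphism $M_{n+1}(I)\to\Bc_{>0}$, which we omit from the notation.

For $a,a'\in I$ and $\nu\neq1$, put
\[
h_{ij}^\nu(a,a')=[x_{1\nu}(ae_{i0}),x_{\nu1}(a'e_{0j})].
\]
For $\pi\neq1,\nu$, write $x_{1\nu}(a\sigma e_{i0})=[x_{1\pi}(ae_{i0}),x_{\pi\nu}(\sigma e_{00})]$. Since $e_{0j}e_{i0}=0$, the Jacobi identity gives $h^\nu_{ij}(a\sigma,\sigma)=h^\pi_{ij}(a,\sigma^2)$. Hence, for $a\in\sigma^2I$, the element
\[
X_{ij}(a)=h^\nu_{ij}(a\sigma^{-1},\sigma)
\]
does not depend on $\nu$. Computing it with $\nu=2$, we find, for $a''\in I$ and $l\neq i$,
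\[
[X_{ij}(a),x_{13}(a''e_{k0})]=\delta_{jk}\,x_{13}(aa''e_{i0}),\qquad[X_{ij}(a),x_{31}(\sigma e_{0l})]=0.
\]
Computing $X_{kl}(a')$ with $\nu=3$ now gives the first relation. The second follows from $\partial\sigma=0$, and the formula for $\rho$ from $e_{0j}e_{i0}=0$. So we can take $c=3d$.
\end{proof}

Next we construct the cycles to which these relations will be applied. For a unital graded subalgebra $T\subseteq D[\tau]$ stable under $\partial$, consider the complex
\[
K(T)=\bigoplus_{m\geq0}x^{(m)}\otimes\bar C(T),\qquad d(x^{(m)}\otimes\omega)=x^{(m)}\otimes b\omega+x^{(m-1)}\otimes\partial\omega.
\]
Here $x^{(m)}=x^m/m!$ has degree $m$ and weight $m$, $x^{(-1)}=0$, and $\partial$ acts on words letter by letter, with the signs of $[b,\iota_\tau]$. Setting $\tau^2=1$ gives a chain map
\[
\Psi:K(T)\to\bar C(D\otimes\Cl),\qquad x^{(m)}\otimes\omega\mapsto\iota_\tau^m\omega/m!,
\]
because $[\tau,\tau]$ becomes a scalar.

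\begin{lmm}\label{cycle}
For all $N\geq0$ and $c\geq1$, there is a cycle $z\in K_{2N+2}(\C\oplus\tau^c\Rc)$ of odd weight, all of whose words have at least three letters, such that $\Psi(z)\neq0$ in $\HC_{2N+2}(D\otimes\Cl)$.
\end{lmm}
\begin{proof}
\emph{Step 1: a cycle for $\C[\tau]$.} The algebra $\C[\tau]$ is free on one odd generator. Its reduced cyclic homology lies in degree $0$ and is spanned by the odd powers of $\tau$. Fix $i\geq1$. Starting from $z_0=\tau^{2i+1}$, we can thus solve $bz_{k+1}=-\partial z_k$ successively, with $z_k\in\bar C_k(\C[\tau])$ of weight $2i+1+k$. Then
\[
z'=\sum_{k=0}^{2N}x^{(2N-k)}\otimes z_k
\]
is a cycle of degree $2N$ and weight $2i+2N+1$. Its image $\Psi(z')\in\bar C_{2N}(\Cl)$ is a multiple of $(\tau,\dots,\tau)$. We claim that it is not zero.

We compute in the dual complex. Put $t=\tau^2$ and write the generic odd element of $\C[\tau]$ as $\theta=\tau\alpha(t)+\gamma(t)$. Here the coefficients $\alpha_j$ are even and the $\gamma_j$ are odd non commuting variables. Cochains are cyclic words, denoted $\tr(-)$, in these variables other than $\gamma_0$. Their coefficients lie in $\C[y]$, where $y^m$ is dual to $x^{(m)}$. The differential is $d\theta=-\theta^2-y\,\partial\theta$. In terms of $a=y+\alpha(t)$, this reads
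\[
da=-[\gamma,a],\qquad d\gamma=-\gamma^2-t(a^2-y^2).
\]
Differentiate the second equation with respect to $t$. The terms containing two $\gamma$'s in $d(a^r\partial_t\gamma)$ form a bracket, so we obtain
\begin{align*}
-d\tr(a^r\,\partial_t\gamma)&=\tr\bigl(a^r\,\partial_t(ta^2-ty^2)\bigr)\\
&=\Bigl(1+\frac{2}{r+2}\,t\partial_t\Bigr)\tr(a^{r+2})-y^2\tr(a^r).
\end{align*}
Take coefficients of $t^i$, for $r=1,3,\dots,2N-1$. It follows that the coefficient of $t^i$ in $\tr(a^{2N+1})$ is cohomologous to
\[
\prod_{j=1}^N\frac{2j+1}{2j+1+2i}\cdot y^{2N}\tr(\alpha_i).
\]
This cochain is non zero on $z'$, by the choice of $z_0$. Finally, $\tr(a^{2N+1})|_{t=1}$ is the pullback under $\Psi$ of a linear form on $\bar C_{2N}(\Cl)$, and for weight reasons only its coefficient of $t^i$ pairs with $z'$. This proves the claim.

\emph{Step 2: adding two letters.} Put $z''=\iota_\xi\iota_\eta z'\in K_{2N+2}(D[\tau])$. It is a cycle, because $\xi$ and $\eta$ commute with $\tau$ and $[\xi,\eta]$ is a scalar. By Step 1, $\Psi(z'')$ is a non zero multiple of $\mathrm{sym}(\tau^{\cdot(2N+1)}\cdot\xi\cdot\eta)$, where dots denote products in the Chevalley--Eilenberg complex of $(D\otimes\Cl)/\C$. In that complex, the boundary of $\tau^{\cdot(2N+2)}\cdot(\tau\xi)\cdot\eta$ is
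\[
\pm(4N+4)\,\tau^{\cdot(2N+1)}\cdot\xi\cdot\eta\ \pm\ \tau^{\cdot(2N+3)}.
\]
So $\Psi(z'')$ is homologous to a non zero multiple of $(\tau,\dots,\tau)$. Its class is not zero, by \eqref{lines}.

\emph{Step 3: moving the letters into $\tau^c\Rc$.} Let $T=\C\oplus\tau^{c+2}D[\tau]$. Let $F_2\bar C$ be the subcomplex of words of total degree at most $2$ in $\xi,\eta$. In each fixed homological degree, the map
\begin{equation}\label{compare}
F_2\bar C(T)\longrightarrow F_2\bar C(D[\tau])
\end{equation}
is an isomorphism on homology in all large weights. Indeed, passing to the graded pieces of $F_\bullet$, we may replace $D$ by $\C[\xi,\eta]/(\xi,\eta)^3$. Both algebras are then finite over the central subring $\C[\tau^{2c+4}]$, and they agree after inverting $\tau^{2c+4}$. Their Hochschild homology groups are finite modules over this subring and commute with the localization. So they agree in large weights. By Connes' exact sequence, the same holds for cyclic homology.

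Let $K'\subseteq K$ be obtained by replacing $\bar C$ with the canonical truncation of $F_2\bar C$ in degrees $\geq2$. The cycle $z''$ lies in $K'(D[\tau])$. Filter by the exponent of $x$ and use \eqref{compare}. If $i$ is chosen large enough, it follows that $z''$ is homologous to a cycle $z\in K'(T)$ of the same weight. The words of $z$ have at least three letters, all in $F_2D\otimes\tau^{c+2}\C[\tau]\subseteq\tau^c\Rc$.
\end{proof}

\begin{prop}\label{long}
For every $N\geq0$, the image of $S^N:\HC_{2N+2}(\Lambda)\to\HC_2(\Lambda)$ is infinite dimensional.
\end{prop}
\begin{proof}
Take matrix units $(e_{ij})_{0\leq i,j\leq n}$ in $\C G$ with $n\geq2N+3$. Let $c$ and $X_{ij}$ be given by Lemma \ref{large}, and $z$ by Lemma \ref{cycle}. For $1\leq k<n$, define $\Theta(x^{(m)}\otimes(a_0,\dots,a_k))$ to be the average of
\[
x^{(m)}\cdot X_{i_0i_1}(a_0)\cdot X_{i_1i_2}(a_1)\cdots X_{i_ki_0}(a_k)
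\]
over all tuples of distinct indices in $\{1,\dots,n\}$. This is a Chevalley--Eilenberg chain of $\Lambda/\C$.

For $k\geq2$ we have $d\Theta=\Theta d$. Indeed, by Lemma \ref{large}, neighbouring factors $X_{ij}$ bracket to their product, and the other pairs of such factors bracket to zero. Bracketing with $x$ gives $\partial$, and $[x,x]=2$ is a scalar. Finally, deleting an index preserves the uniform distribution on tuples. All words of $z$ have at least three letters, so $\mathrm{sym}\,\Theta(z)$ is an odd cycle. It defines a class $\zeta\in\HC_{2N+2}(\Lambda)$.

We compute $\rho_*\zeta$. Put $f=E_{11}(e_{11}+\dots+e_{nn})$. The letters of $\rho(\mathrm{sym}\,\Theta(z))$ lie in the unital subalgebra
\[
M_n(D\otimes\Cl)\times(1-f)\Cl\subseteq\Pi,
\]
and the projection of this cycle to the second factor is zero. Apply the generalized trace to its projection to the first factor. The only cyclic orders that contribute are those in which the $X_{ij}$ appear in their original cyclic order, with the letters $\tau$ placed anywhere. The result is $\Psi(z)$. By Morita invariance, $\rho_*\zeta$ is the image of $[\Psi(z)]$ under $a\mapsto E_{11}e_{11}a$.

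By the K\"unneth formula, $\HC_2(\Pi)\simeq\HH_0(\C G)\otimes\HC_2(D\otimes\Cl)$. By \eqref{lines} and Lemma \ref{cycle}, $\rho_*S^N\zeta$ is $[e_{11}]$ tensored with a non zero element of the line $\HC_2(D\otimes\Cl)$.

It remains to vary $[e_{11}]$. For a prime $\ell$, the standard representation of $\mathfrak S_\ell\subseteq G$ gives matrix units of size $\ell-1$. Let $e_\ell$ be one of the diagonal ones. Let $t_\ell$ be the trace on $\C G$ that sums the coefficients of the elements of order $\ell$. The character of the standard representation is $-1$ on $\ell$-cycles, so $t_\ell(e_\ell)=-1/\ell$. For a prime $\ell'>\ell$ we have $t_{\ell'}(e_\ell)=0$. Hence the classes $[e_\ell]\in\HH_0(\C G)$ are linearly independent, and the construction above applies to all $\ell\geq2N+5$.
\end{proof}

\begin{thm}\label{infinite}
For the pair $(A,g)$ of Construction \ref{ring}, the $\C\uu$-vector space $\HP_\bullet(\MFc(\Spec A,g))$ is infinite dimensional.
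\end{thm}
\begin{proof}
\emph{Step 1: Koszul duality.} Coherent factorizations of $(A,g)$ are finite dimensional comodules over the conilpotent curved coalgebra $A^*$, and they are generated by the residue field. For such a coalgebra, the coderived category of comodules is equivalent to the derived category of the cobar construction, and it contains the absolute derived category of finite dimensional comodules as a full subcategory (\cite[\S\S5.5, 6.4]{po11}). The equivalence comes from a dg functor that sends the residue field to the free module. Hence $\MFc(\Spec A,g)$ is Morita equivalent to the $\Z/2\Z$-graded dg algebra
\[
\Omega=\mathrm T(P\oplus Q),\qquad dP=0,\qquad dq=q-g(q)\in(P\otimes P)\oplus\C,
\]
in which all the generators are odd. The sign of $g$ is immaterial, as $(A,g)\simeq(A,-g)$.

Give $P$ homological degree $0$ and $Q$ homological degree $1$. Then $\mathrm H_0(\Omega)=\Lambda$. The Hochschild mixed complex $C$ of $\Omega$ becomes non negatively graded, and
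\[
\mathrm H\bigl(C\uu/uC[\![u]\!]\bigr)=\bigoplus_n\HC_n(\Omega),
\]
with $u$ acting as $S$.

\emph{Step 2: lifting from $\Lambda$ to $\Omega$.} We follow Goodwillie's proof of nil invariance (\cite{go85}). The ideal $J=\ker(\Omega\to\Lambda)$ has no homology in degree $0$. As $\Omega$ is a free algebra, $J$ is projective as a graded module. It is bounded below, so $J^k$ is the $k$-th derived tensor power of $J$ over $\Omega$. Thus $J^k$ has no homology below degree $k$.

Filter the cyclic complex of $\Omega$ by total $J$-adic order. Its subcomplex $F^1$ is the kernel of the map to the cyclic complex of $\Lambda$. By the K\"unneth formula, $F^k$ has no homology below degree $k$. The quotient $F^k/F^{k+1}$ is the weight $k$ part of the cyclic complex of $\mathrm{gr}_J\Omega$. For $k\geq1$, the Cartan homotopy for the Euler derivation shows that $S$ is zero on its homology (\cite[\S4.1]{lo98}). So $S^k$ maps $\mathrm H_\bullet(F^1)$ into the image of $\mathrm H_\bullet(F^{k+1})$. In particular $S^k:\mathrm H_{3k-1}(F^1)\to\mathrm H_{k-1}(F^1)$ is zero, and therefore
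\[
S^k\HC_{3k}(\Lambda)\subseteq\mathrm{Im}\bigl(\HC_k(\Omega)\to\HC_k(\Lambda)\bigr).
\]
Take $k=2N+2$ and apply $S^N$. By Proposition \ref{long}, the space $S^N\HC_{2N+2}(\Omega)\subseteq\HC_2(\Omega)$ is infinite dimensional for every $N$.

\emph{Step 3: completion.} Suppose that $\HP_\bullet=\mathrm H(C\uu)$ is finite dimensional. The $\C[\![u]\!]$-module $H=\mathrm H(uC[\![u]\!])$ is derived $u$-complete, and $H[u^{-1}]=\HP_\bullet$. Choose a finite free submodule $H'\subseteq H$ with torsion quotient. A derived complete torsion module is killed by a power of $u$ (\cite{bh19}). So some $u^N$ kills $H/H'$, and hence the torsion submodule $H_{\mathrm{tors}}$. Consider the exact sequence
\[
0\to\HP_\bullet/\mathrm{Im}(H)\to\bigoplus_n\HC_n(\Omega)\to H_{\mathrm{tors}}\to0.
\]
It shows that $S^N\HC_{2N+2}(\Omega)$ lies in the first term, which is an artinian $\C[\![u]\!]$-module. The space $\HC_2(\Omega)$ is killed by $u^2$, and the $u^2$-torsion of an artinian module is finite dimensional. This contradicts Step 2.
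\end{proof}

\end{document}
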